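# An exact isometry theorem for γ-sheaves, and the fields over which it holds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berkouk and Petit proved that the quotient functor β\_\* from persistence modules to γ-sheaves preserves the interleaving distance. This is an equality of infima. We determine when it can be made exact for q-tame complexes, in the sense that d(F,G) ≤ c if and only if β\_\*F and β\_\*G are c-interleaved. With at least two parameters, this holds precisely when every countable, finitely solvable system of polynomial equations over the coefficient field is solvable. So it holds over finite fields and ℂ, and fails over ℚ, ℝ and ℚ\_p. The case c = 0 holds over every field, as does a Krull–Schmidt theorem in the unbounded derived category.

## 1. Introduction

### Setting

Let k be a field, V a finite-dimensional real vector space, and γ ⊂ V a closed proper convex cone with nonempty interior. Fix e ∈ Int γ. Write x ≤ y if y−x ∈ γ, and x ≪ y if y−x ∈ Int γ.

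A *module* is a functor M: (V,≤) → Vect\_k. Equivalently, it is a sheaf for the Alexandrov topology, with $M_x=M(x+\gamma)$. A *γ-sheaf* is a sheaf for the coarser topology of Euclidean open sets U with U+γ = U. Let β be the identity map from the first topology to the second. Let 𝒟 and 𝒟\_γ be the two unbounded derived categories.

Both categories have shifts F(a)(U) = F(U+a) and, for a ∈ γ, natural maps $\eta_a:F\to F(a)$. For v ∈ γ, a *v-interleaving* is a pair f: F → G(v), g: G → F(v) with
$$g(v)f=\eta_{2v},\qquad f(v)g=\eta_{2v}.$$
(In the conventions of [BP1] this is a (−v)-interleaving.) Let Inter(F,G) ⊂ γ be the set of v for which one exists, and put
$$d^e(F,G)=\inf\{c\ge0: ce\in \operatorname{Inter}(F,G)\}.$$
The set Inter(F,G) is stable under adding elements of γ. Hence
$$v\in\overline{\operatorname{Inter}(F,G)}\iff v+\varepsilon e\in \operatorname{Inter}(F,G)\ \text{ for all }\varepsilon>0.\tag{1}$$

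An object F ∈ 𝒟 is *q-tame* if $H^n(F)_x\to H^n(F)_y$ has finite rank for all n and all x ≪ y. No boundedness, support or constructibility condition is imposed.

### Previous results

Berkouk and Petit [BP1] proved that β\_\* identifies γ-sheaves with modules modulo ephemeral modules. They also proved that $d^e(F,G)=d^e(\beta_*F,\beta_*G)$ for every e. Since β\_\* preserves interleavings, this isometry theorem amounts to
$$\operatorname{Inter}(F,G)\subset \operatorname{Inter}(\beta_*F,\beta_*G)\subset\overline{\operatorname{Inter}(F,G)}.\tag{2}$$
Harsu and Hyry [HH] extended both theorems to continuous posets. Kuwagaki and Zhang [KZ] give an ∞-categorical form of the equivalence.

These results do not determine the middle set in (2). To my knowledge, the best results on that question are the following. All hold over any field.

* The distance is attained for finitely presented modules (Lesnick [Le, Thm 6.1]).
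* It is attained for sheaves constructible up to infinity (Petit–Schapira–Waas [PSW, Thm 3.4]).
* With one parameter, attainment for q-tame modules modulo ephemeral ones follows from barcodes [CCS, CSGO].
* Distance *zero* implies isomorphism for limits of constructible sheaves (Guillermou–Viterbo [GV, Prop. B.8]).
* Distance *zero* implies isomorphism for q-tame modules over ℝⁿ modulo ephemeral ones, and these satisfy Krull–Schmidt (Bauer–Gusel–Scoccola [BGS, Thm 1.1]).

### New results

Call k *countably compact* if a countable system of polynomial equations over k has a solution in k whenever each finite subsystem does. The system may involve countably many variables. This is a countable form of Mycielski's equational compactness [My].

**Theorem A.** *Let dim V ≥ 2. The following are equivalent.*

* **(a)** *The field k is countably compact.*
* **(b)** *For all q-tame F,G ∈ 𝒟,*
$$\operatorname{Inter}(\beta_*F,\beta_*G)=\overline{\operatorname{Inter}(F,G)}.$$
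*In particular, $d^e(F,G)\le c$ if and only if $\beta_*F$ and $\beta_*G$ are ce-interleaved.*
* **(c)** *If M,N are pointwise finite-dimensional modules of bounded support with $d^e(M,N)=1$, then $\beta_*M$ and $\beta_*N$ are e-interleaved.*

*The implication (a)⇒(b) holds in every dimension. Condition (a) holds for finite fields and for uncountable algebraically closed fields. It fails for all countably infinite fields, for ℝ, and for ℚ\_p.*

Thus (a)⇒(b) sharpens the isometry theorem (2) to an equality, at every distance and without constructibility. The converse shows that the hypothesis on the field is optimal.

At distance zero the field plays no role.

**Theorem B.** *Let k and dim V be arbitrary, and let F,G ∈ 𝒟 be q-tame.*

1. *$d^e(F,G)=0$ if and only if $\beta_*F\cong\beta_*G$.*
2. *$\beta_*F$ is a countable direct sum of objects with local endomorphism rings. Any two decompositions into indecomposables agree up to permutation and isomorphism of the summands.*

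Theorem B extends the corresponding statements of [BGS] to unbounded complexes and arbitrary cones. Part 1 also overlaps with [GV]. The main new result is Theorem A.

Call a bounded complex of γ-sheaves *constructible* if its inverse image to the Euclidean topology is ℝ-constructible.

**Corollary C.** *Let dim V ≥ 2. Every finite distance $d^e$ between constructible complexes of γ-sheaves is attained if and only if k is countably compact.*

So, for γ-sheaves, the condition "up to infinity" in [PSW] can be dropped over exactly these fields.

Some tameness is needed in Theorems A(b) and B(1), over any field. Consider the γ-sheaves $\bigoplus_{c\in C}k_{ce+\operatorname{Int}\gamma}$ for C = ℚ and C = ℚ+√2. Each is isomorphic to arbitrarily small shifts of the other, so their distance is zero. They are not isomorphic, by Azumaya's theorem.

### Method

We show that v-interleavings of q-tame γ-sheaves are the solutions of a countable quadratic system, and that approximate interleavings make this system finitely solvable. Conversely, we encode an arbitrary countable polynomial system in a pair of modules.

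Several ingredients have precedents. Quadratic equations for interleavings of finitely presented modules appear in [Le], and matrix problems are encoded in interleavings in [BBK]. Mittag-Leffler arguments are used in [GV, App. B]. The idempotent arguments of §4 follow Gabriel's theory of pseudocompact rings [Ga].

## 2. Morphisms between q-tame γ-sheaves

We write [F,G] for Hom\_𝒟(F,G). For real δ we abbreviate F(δe) and $\eta_{\delta e}$ to F(δ) and $\eta_\delta$. Shifts of morphisms are usually omitted from the notation. By naturality, the maps η commute with all morphisms.

We use the following facts from [BP1, §§2–4]. The functors $\beta^{-1}$ and $\beta_*$ are exact, preserve direct sums, and commute with shifts and with η. Moreover, $\beta^{-1}:\mathcal D_\gamma\to\mathcal D$ is fully faithful and $\beta_*\beta^{-1}\cong\mathrm{id}$.

Put $L=\beta^{-1}\beta_*$. Then
$$\operatorname{Inter}(\beta_*F,\beta_*G)=\operatorname{Inter}(LF,LG),\tag{3}$$
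and computing stalks gives
$$(LF)_x=\varinjlim_{y\ll x}F_y=\varinjlim_j F_{x-e/j}.$$
Call F *lower semicontinuous* (lsc) if LF → F is an isomorphism in 𝒟.

Let 𝒬 ⊂ 𝒟 be the full subcategory of lsc q-tame objects. It is closed under shifts, suspensions, finite sums and summands. If F is q-tame, then LF ∈ 𝒬. Indeed, for x ≪ y the map $(LF)_x\to(LF)_y$ factors through $F_x\to F_{(x+y)/2}$. It therefore suffices to work in 𝒬.

Let $P_x$ be the projective module equal to k on x+γ and zero elsewhere, so that $[P_x[-n],F]=H^n(F)_x$. A *finite complex* is a bounded complex of finite direct sums of modules $P_x$. For such a complex K, the space [K,F] consists of homotopy classes of chain maps. Hence [K,−] commutes with direct sums and with filtered colimits of complexes.

**Lemma 1.** *Let K be a finite complex.*

1. *If G is q-tame and δ > 0, then $\eta_\delta:[K,G(-\delta)]\to[K,G]$ has finite rank.*
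2. *If F is lsc, every morphism K → F factors through $\eta_\delta:F(-\delta)\to F$ for all small δ > 0.*

*Proof.* (1) For $K=P_x[-n]$ this is q-tameness. A finite complex with more than one summand is an extension of two smaller ones. Mapping this extension into G(−δ), G(−δ/2) and G gives exact rows $A_i\to B_i\to C_i$ for i = 0,1,2, with maps between successive rows.

By induction, $C_0\to C_1$ and $A_1\to A_2$ have finite rank. So a subspace of finite codimension in $B_0$ maps into the image of $A_1$, and this subspace has finite-dimensional image in $B_2$.

(2) We have $F\cong\varinjlim_j F(-1/j)$. ∎

**Lemma 2.** *Let F ∈ 𝒬. There are finite complexes $K_1\subset K_2\subset\cdots$ and compatible chain maps $\varphi_j:K_j\to F$ with the following property. Put $T_j=K_j(-1/j)$ and $i_j=\eta_{1/j}\varphi_j:T_j\to F$. Then $\varinjlim T_j\to F$ is a quasi-isomorphism.*

*Proof.* Each $H^n(F)_x$ is the union of the finite-dimensional images of the spaces $H^n(F)_{x-e/j}$. So it has at most countable dimension.

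Fix a countable dense subset Q ⊂ V. Choose a countable sum $K^{(0)}$ of cells $P_q[-n]$, with q ∈ Q, and a chain map $K^{(0)}\to F$ that is onto every $H^n(F)_q$.

Given $K^{(m)}\to F$, choose cycles z representing a basis of each kernel of $H^n(K^{(m)})_q\to H^n(F)_q$. There are countably many of them in total. The image of z in F equals dy for some $y\in F_q^{n-1}$. Attach a copy of $P_q$ in degree n−1 whose generator has differential z and maps to y. Doing this for every z defines $K^{(m+1)}\to F$.

The union $K\to F$ is a quasi-isomorphism at every q ∈ Q. The points q ∈ Q with q ≪ x are cofinal among all y ≪ x, so LK → LF → F is a quasi-isomorphism.

There are countably many cells, and the differential of each involves only finitely many cells from earlier stages. Hence K is an increasing union of finite subcomplexes $K_j$. Finally, $LK=\varinjlim_j K_j(-1/j)$. ∎

**Proposition 3.** *Let F,G ∈ 𝒬, and let $i_j:T_j\to F$ be as in Lemma 2.*

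1. *Every morphism from a finite complex to F factors through $i_j$ for all large j.*
2. *The spaces $S_j=[F,G]\,i_j\subset[T_j,G]$ are finite-dimensional, and $[F,G]\to\varprojlim S_j$ is bijective.*
3. *Let δ > 0 and u: K → F(−δ), with K finite. For all sufficiently small ε ∈ (0,δ) and every f′: F(−ε) → G, there is f: F → G with*
$$f\eta_\delta u=f'\eta_{\delta-\varepsilon}u.$$

*Proof.* Part 1 is immediate from Lemma 2.

(2) The map $T_j\to T_{j+1}$ factors through $\eta:K_j(-1/j)\to K_j(-1/(j+1))$. By Lemma 1, for every n the transition maps of the tower $([T_j,G[n]])_j$ have finite rank. These towers therefore satisfy the Mittag-Leffler condition.

The telescope triangle for $\varinjlim T_j$ gives the Milnor sequence
$$0\to\varprojlim{}^1[T_j,G[-1]]\to[F,G]\to\varprojlim[T_j,G]\to0,$$
whose first term vanishes. The limit of a Mittag-Leffler tower surjects onto each stable image. Thus for each j there is l > j with
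$$S_j=\operatorname{im}\big([T_l,G]\to[T_j,G]\big).\tag{4}$$
This proves part 2.

(3) By part 1, u factors through $\varphi_j:K_j(-\delta)\to F(-\delta)$ for some j with 1/j < δ. Hence $\eta_{\delta-1/j}u=\varphi_jw$ for some $w:K\to T_j$.

Take l as in (4) and any ε < 1/l. The composite
$$T_j\xrightarrow{\varphi_j}F(-1/j)\xrightarrow{\eta}F(-\varepsilon)\xrightarrow{f'}G$$
extends to $T_l$, through $\varphi_l:T_l\to F(-1/l)$. By (4) it equals $fi_j$ for some f: F → G. Now compose with w. ∎

Parts 1 and 2 show that [F,G]u is finite-dimensional for every u: K → F with K finite. Part 3 applies to finitely many maps u at once, by taking the direct sum of their sources.

## 3. From approximate to exact interleavings

The next proposition holds over every field.

**Proposition 4.** *Let F,G ∈ 𝒬 and $v\in\overline{\operatorname{Inter}(F,G)}$. Let u: K → F and u′: K′ → G be morphisms from finite complexes. Then there are f: F → G(v) and g: G → F(v) with*
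$$gfu=\eta_{2v}u,\qquad fgu'=\eta_{2v}u'.$$

*Proof.* By Lemma 1, there is δ > 0 such that $u=\eta_{2\delta}\tilde u$ and $u'=\eta_{2\delta}\tilde u'$, with $\tilde u:K\to F(-2\delta)$ and $\tilde u':K'\to G(-2\delta)$. The spaces
$$\Sigma=[F,G(v)]\,\eta_\delta\tilde u\subset[K,G(v)(-\delta)],\qquad 
\Sigma'=[G,F(v)]\,\eta_\delta\tilde u'\subset[K',F(v)(-\delta)]$$
are finite-dimensional.

After shifting their sources, regard $\tilde u$ and a basis of Σ′ as maps into F(−δ). Apply Proposition 3(3) to these maps, with target G(v). Apply it also to $\tilde u'$ and a basis of Σ, regarded as maps into G(−δ), with target F(v). Choose ε small enough for both applications.

By (1) there is a (v+εe)-interleaving (f′,g′). We obtain f and g such that
$$f\eta_\delta\tilde u=f'\eta_{\delta-\varepsilon}\tilde u,\qquad g\eta_\delta s=g'\eta_{\delta-\varepsilon}s\quad(s\in\Sigma),$$
together with the two symmetric identities.

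Take $s=f\eta_\delta\tilde u$, which lies in Σ. Then
$$gfu=g\eta_\delta s=g'\eta_{\delta-\varepsilon}s=g'f'\eta_{2\delta-2\varepsilon}\tilde u=\eta_{2v}\eta_{2\delta}\tilde u=\eta_{2v}u.$$
The other equation follows symmetrically. ∎

**Proof of Theorem A, (a)⇒(b).** By (2) and (3), it suffices to show that Inter(F,G) is closed for F,G ∈ 𝒬. Let v lie in its closure.

By Proposition 3, [F,G(v)] is the limit of a tower of finite-dimensional spaces with surjective transition maps. Choose compatible bases of their duals. This identifies [F,G(v)] with a product of at most countably many copies of k. For any u: K → F with K finite, fu is then a linear function of finitely many coordinates of f. Choose such coordinates on [G,F(v)] as well.

Fix such a u, and let $s_1,\dots,s_m:K\to G(v)$ be a basis of [F,G(v)]u. Write $fu=\sum_r a_r(f)s_r$, where each $a_r$ is a linear form in finitely many coordinates. Each $s_r$ has finite source, so $gs_r$ is a linear function of finitely many coordinates of g. The condition
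$$\sum_r a_r(f)\,gs_r=\eta_{2v}u$$
therefore takes place in a fixed finite-dimensional space. It is a finite system of polynomial equations of degree at most two.

Let $i_j$ and $i'_j$ be the maps of Lemma 2 for F and G. The conditions
$$gfi_j=\eta_{2v}i_j,\qquad fgi'_j=\eta_{2v}i'_j\qquad(j\ge1)$$
form a countable polynomial system. The conditions for j imply those for smaller indices, so the system is finitely solvable by Proposition 4.

By (a) it has a solution (f,g). The injectivity in Proposition 3(2) gives $gf=\eta_{2v}$ and $fg=\eta_{2v}$. ∎

The implication (b)⇒(c) is immediate.

## 4. Proof of Theorem B

We use three standard facts about finite-dimensional algebras:

* units lift along surjections;
* equivalent idempotents are conjugate;
* any two complete sets of primitive orthogonal idempotents are conjugate, up to order.

Let X ∈ 𝒬 and Λ = [X,X], with maps $i_j:T_j\to X$ as in Lemma 2. Put $\mathfrak b_j=\{a\in\Lambda:ai_j=0\}$. Let $\mathfrak a_j$ be the annihilator of the finite-dimensional left Λ-module $\Lambda i_j$.

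The $\mathfrak a_j$ are decreasing two-sided ideals of finite codimension, and $\mathfrak a_j\subset\mathfrak b_j$. A basis of $\Lambda i_j$ factors through some $i_l$, and then $\mathfrak b_l\subset\mathfrak a_j$. Proposition 3(2) therefore gives
$$\Lambda=\varprojlim\Lambda_j,\qquad \Lambda_j=\Lambda/\mathfrak a_j .$$
This is a limit of finite-dimensional algebras along surjections.

**Part 1.** By (2) and (3), it suffices to show that objects F,G ∈ 𝒬 at distance zero are isomorphic. Take X = F⊕G, with projections p,q ∈ Λ.

Given j, choose l with $\mathfrak b_l\subset\mathfrak a_j$. Apply Proposition 4, with v = 0, to the two components of $i_l$. This gives f ∈ qΛp and g ∈ pΛq with gf ≡ p and fg ≡ q modulo $\mathfrak a_j$. So the set $C_j$ of units of $\Lambda_j$ conjugating p to q is nonempty.

The set $C_j$ is a torsor under the unit group of $p\Lambda_jp\times(1-p)\Lambda_j(1-p)$. These unit groups surject onto one another, so $C_{j+1}\to C_j$ is onto. An element of $\varprojlim C_j$ conjugates p to q in Λ. Hence F ≅ G.

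**Part 2, existence.** Take X = LF. We choose complete sets of primitive orthogonal idempotents in the $\Lambda_j$ so that the nonzero images of the (j+1)-st set form the j-th set. To do this, take any such set in $\Lambda_{j+1}$. Its nonzero images are primitive, because a nonzero quotient of a local ring is local. They are thus conjugate to the chosen set in $\Lambda_j$, and we correct by a lift of the conjugating unit.

In the limit we get countably many orthogonal idempotents $p_\alpha\in\Lambda$. In each $\Lambda_j$, almost all of them vanish and their sum is 1. Each $p_\alpha\Lambda p_\alpha$ is a limit of local rings along surjections, so it is local.

Idempotents split in a triangulated category with countable direct sums [BN, Prop. 3.2]. Let $X_\alpha$ be the image of $p_\alpha$. A cohomology class $u:P_x[-n]\to X$ factors through some $i_j$. Hence $p_\alpha u=0$ for almost all α, and $\sum p_\alpha u=u$. So $\bigoplus X_\alpha\to X$ is a quasi-isomorphism.

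**Part 2, uniqueness.** Consider any decomposition of X into indecomposables. The summands lie in 𝒬, so they have local endomorphism rings by the existence statement. Each $i_l$ factors through a finite subsum. Hence the nonzero images of the projections in $\Lambda_j$ form a complete set of primitive orthogonal idempotents.

Suppose idempotents p,q ∈ Λ have local corner rings, and are nonzero and equivalent in $\Lambda_j$. Lift the equivalence to f ∈ qΛp and g ∈ pΛq. By locality, gf and fg are units of the corner rings. So p and q are equivalent in Λ. Conversely, equivalent idempotents of Λ have equivalent images in every $\Lambda_j$.

The multiplicity of an indecomposable summand with idempotent p is therefore the multiplicity of $\Lambda_jp$ in $\Lambda_j$, for any j with $p\notin\mathfrak a_j$. This number does not depend on the decomposition. ∎

## 5. Encoding polynomial systems in interleavings

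We prove (c)⇒(a). Let dim V ≥ 2. Let 𝒮 be a countable polynomial system over k that is finitely solvable but has no solution.

**Proposition 5.** *There are lsc, pointwise finite-dimensional modules M,N of bounded support that are (1+ε)e-interleaved for every ε > 0, but are not e-interleaved.*

Modules embed fully faithfully in 𝒟, and LM = M, LN = N. So by (3), these modules contradict (c).

The construction places the equations of 𝒮 in small diamonds whose sizes tend to zero. An exact interleaving must satisfy all the equations. An approximate one can ignore all but finitely many.

### 5.1. A normal form

By introducing variables for intermediate products, we may assume that every equation of 𝒮 has the form αα′ = α″, where α, α′, α″ are affine-linear forms in variables $x_1,x_2,\dots$. This preserves both solvability and finite solvability.

Let Z be the space of affine-linear forms, and put E = Z⊕Z = Z⊗k². Identify k² with 1⊗k² ⊂ E, and let ⟨ , ⟩ be the standard pairing on k². Enumerate the following pairs of vectors of E as $(\ell_j,m_j)_{j\ge1}$.

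1. For each i, the pairs $(x_i\otimes a,\ 1\otimes a')$ and $(1\otimes a',\ x_i\otimes a)$, where (a,a′) is one of ((1,0),(0,1)), ((0,1),(1,0)), ((1,1),(1,−1)).
2. For each i, the pair $\big((x_i,1),\,(1,-x_i)\big)$.
3. For each equation αα′ = α″, the pair $\big((\alpha,\alpha''),\,(\alpha',-1)\big)$.

Consider the following conditions on linear maps u,w: E → k²:
$$(C_0)\quad\langle w(a'),u(a)\rangle=\langle a',a\rangle\ \ \text{for all }a,a'\in k^2,$$
$$(C_j)\quad\langle w(m_j),u(\ell_j)\rangle=0\qquad(j\ge1).$$

**Lemma 6.** *Every finite set of these conditions has a solution, but the whole set has none.*

*Proof.* Given finitely many conditions, take u = w to be evaluation at a solution of the finitely many equations involved.

Suppose (u,w) satisfies all the conditions. By $(C_0)$, the matrix $U=u|_{k^2}$ is invertible. After replacing (u,w) by $(U^{-1}u,U^{T}w)$, both maps are the identity on k².

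The pairs of type 1 say that $a\mapsto u(x_i\otimes a)$ and $a\mapsto w(x_i\otimes a)$ preserve three distinct lines of k². So they are scalars $\xi_i$ and $\xi_i'$. Type 2 gives $\xi_i=\xi_i'$. Type 3 gives α(ξ)α′(ξ) = α″(ξ). Thus ξ solves 𝒮, a contradiction. ∎

Put $E_0=E_0'=k^2$, and put $E_j=k\ell_j$, $E_j'=km_j$ for j ≥ 1.

### 5.2. The regions

Choose a linear form t that is positive on γ∖{0} and has t(e) = 1. Write points of V as x = (s,t) = s+te, with s ∈ W = ker t. The slice γ∩{t=1} is compact, so there is a Euclidean norm on W with γ ⊂ {|s| ≤ t}.

For a 1-Lipschitz function φ on W, the set {t > φ(s)} is then an upset and its complement is a downset. For 1-Lipschitz φ,ψ, the set
$$(\varphi,\psi]:=\{(s,t):\varphi(s)<t\le\psi(s)\}$$
is therefore order-convex. A functor on such a set extends by zero to a module.

Fix a unit vector ω ∈ W; this is where dim V ≥ 2 is used. Put σ(s) = s·ω and
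$$h_{\theta,\delta}(s)=\max(0,\delta-|s-\theta\omega|).$$
Set
$$\theta_0=0,\quad\delta_0=\tfrac14,\qquad\theta_j=4-2^{-j},\quad\delta_j=2^{-j-4}\quad(j\ge1),$$
$$b_j=h_{\theta_j,\delta_j},\qquad b=\sum_{j\ge0}b_j,\qquad\lambda=h_{2,1}-h_{-2,1},$$
$$\rho(s)=\tfrac18\max(0,4-|s|),\qquad\kappa(s)=\min(1,\max(0,5-|s|)).$$

The functions $b_j$ and $h_{\pm2,1}$ have pairwise disjoint supports inside {|s| < 4}, where κ = 1. Hence any signed sum of them, with or without ±κ added, is 1-Lipschitz. Also b < ρ ≤ 1/2 on {|s| < 4}, and ρ(±2ω) < 1/2.

The strip I = (−ρ,ρ] is the disjoint union of
$$I^-=(-\rho,-b],\qquad D_j=(-b_j,b_j]\ \ (j\ge0),\qquad I^+=(b,\rho].$$
Points in different diamonds $D_i$, $D_j$ are incomparable, because the upset $\{t>b-2b_i\}$ contains $D_i$ and misses $D_j$.

### 5.3. The modules

Define subspaces $A_x\subset E$ for x ∈ (−b,ρ], and $B'_x\subset E$ for x ∈ (−ρ,b], as follows:

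* on $D_j$, put $A_x=E_j$ and $B'_x=E'_j$;
* on $I^+$, put $A_x=E_0+\sum\{E_j: j\ge1,\ \sigma+t>\theta_j-\delta_j\}$;
* on $I^-$, put $B'_x=E'_0+\sum\{E'_j: j\ge1,\ \sigma-t\ge\theta_j-\delta_j\}$.

These sums are finite, since σ±t < 4 on I while $\theta_j-\delta_j\to4$.

The function σ+t is order-preserving and σ−t is order-reversing. Both inequalities indexed by j hold on $D_j$. Hence $A_x$ increases with x and $B'_x$ decreases with x. We obtain a module A on (−b,ρ] whose maps are inclusions, and a module B on (−ρ,b] with $B_x=(B'_x)^*$ whose maps are restrictions. Extend both by zero.

Let **N** be the constant module k² on I. Let R be the constant module k² on
$$J=(\lambda-b_0-\kappa,\ \lambda+b_0+\kappa].$$
Put $\tilde M=A(e)\oplus R\oplus B(-e)$. For x ∈ I we have
$$\tilde M_{x-e}=A_x\oplus R_{x-e},\qquad\tilde M_{x+e}=R_{x+e}\oplus B_x.$$
For $x\in D_0$ both spaces are k²⊕k², using the pairing to identify (k²)\* with k².

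We claim that $D_0-e$ is a downset in the support of $\tilde M$. Let y = (s,t) lie below a point of $D_0$, with $\tilde M_{y-e}\ne0$. The B-summand vanishes there.

* If $A_y\ne0$, then $y\in D_0$, since no point of $I^+$ or of another diamond lies below a point of $D_0$.
* If y−e ∈ J, then $t>\lambda-b_0$. Also $t\le\lambda+b_0$, because this inequality defines a downset containing $D_0$. Hence $b_0(s)>0$ and λ(s) = 0, so $y\in D_0$.

This proves the claim. Symmetrically, $D_0+e$ is an upset in the support of $\tilde M$.

We can therefore define submodules $M''\subset M'\subset\tilde M$ as follows. The module M′ is the diagonal {(a,a)} on $D_0-e$ and equals $\tilde M$ elsewhere. The module M″ is the antidiagonal {(a,−a)} on $D_0+e$ and is zero elsewhere. Put **M** = M′/M″.

For $x\in D_0$, identify $M_{x-e}$ with k² by (a,a) ↦ a, and $M_{x+e}$ with k² by (a,a′) ↦ a+a′. Projection and inclusion induce morphisms
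$$\pi:M\to A(e),\qquad\iota:B(-e)\to M,\qquad\pi\iota=0.$$

The modules M and N are pointwise finite-dimensional and have bounded support. Along each line parallel to e they change at only finitely many thresholds, each given by a condition t > const or its negation. So $M_{x-\varepsilon e}\to M_x$ is the identity for small ε, and likewise for N. Both modules are therefore lsc.

The map $\eta_{2e}$ vanishes on N, A and B. The points x−e and x+e both lie in J exactly when
$$\lambda-b_0+(1-\kappa)<t\le\lambda+b_0-(1-\kappa),$$
that is, when $x\in D_0$. Consequently
$$\big(M_{x-e}\to M_{x+e}\big)=\begin{cases}\mathrm{id}_{k^2}&\text{if }x\in D_0,\\0&\text{otherwise.}\end{cases}\tag{5}$$

### 5.4. Approximate interleavings exist

Let (u,w) satisfy $(C_0),\dots,(C_n)$. Restricting u to the spaces $A_x$ defines a morphism $\bar u:A\to N$, because (−b,ρ] is an upset in I. The maps $a\mapsto\langle w(-),a\rangle|_{B'_x}$ define a morphism $\bar w:N\to B$, because (−ρ,b] is a downset in I. Put
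$$f=\bar u\pi:M\to N(e),\qquad g=\iota\bar w:N\to M(e).$$
Then $fg=0=\eta_{2e}$ on N.

The map $gf:M_{x-e}\to M_{x+e}$ factors through $A_x\to B_x$, so it vanishes unless x lies in a diamond. It is the identity on $D_0$ by $(C_0)$. It is zero on $D_1,\dots,D_n$ by $(C_1),\dots,(C_n)$.

By (5), $gf-\eta_{2e}$ can thus be nonzero only for $x\in D_j$ with j > n, and there it takes values in $\iota(B_x)$. For such x, the map $B_x\to B_{x+2\varepsilon e}$ is zero whenever $\varepsilon\ge\delta_j$.

So $(\eta_\varepsilon f,\eta_\varepsilon g)$ is a (1+ε)e-interleaving for $\varepsilon\ge\delta_{n+1}$. By Lemma 6 we may take n arbitrarily large, so this covers every ε > 0.

### 5.5. No exact interleaving exists

Suppose (f,g) is an e-interleaving, with components $f_x:M_{x-e}\to N_x$ and $g_x:N_x\to M_{x+e}$. For $x\in I\setminus D_0$ these split as
$$f_x=(f^A_x,f^R_x),\qquad g_x=(g^R_x,g^B_x).$$
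Consider the paths
$$c^\pm(\theta)=\big(\theta\omega,\ \pm\tfrac12(b+\rho)(\theta\omega)\big),\qquad-2\le\theta<4.$$
They lie in the interiors of $I^\pm$. The function (b+ρ)/2 has Lipschitz constant less than 1, so σ±t increases along $c^\pm$. Hence the spaces $A_{c^+(\theta)}$ and $B'_{c^-(\theta)}$ increase with θ.

**Step 1: extracting u and w.** Fix θ. For small ε > 0, the point $z=c^+(\theta)+\varepsilon e$ lies in $I^+$ and lies above $c^+(\theta')$ for all θ′ near θ. By naturality, all these maps $f^A_{c^+(\theta')}$ are restrictions of $f^A_z$.

So for a fixed vector a, the value $f^A_{c^+(\theta)}(a)$ is locally constant in θ on the interval where it is defined. It is therefore constant. These maps glue to a linear map on $\bigcup_\theta A_{c^+(\theta)}$, which we extend to u: E → k².

Apply the same argument to the transposes of the maps $g^B$, using the common lower bounds $c^-(\theta)-\varepsilon e$. This gives w: E → k². For all θ we have
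$$f^A_{c^+(\theta)}=u|_{A_{c^+(\theta)}},\qquad g^B_{c^-(\theta)}(a)=\langle w(-),a\rangle|_{B'_{c^-(\theta)}}.$$

**Step 2: the R-components vanish at θ = 0.** For −2 ≤ θ ≤ 0 we have −1 ≤ λ(θω) ≤ 0, so $c^+(\theta)-e$ lies in the interior of J. By the argument of Step 1, $f^R_{c^+(\theta)}$ is constant on this interval.

The point z = (−2ω,−1/2) satisfies $z\le c^+(-2)$, z−e ∈ J and $N_z=0$. Naturality forces $f^R_{c^+(-2)}=0$. Hence $f^R_{c^+(0)}=0$.

Similarly, $c^-(\theta)+e$ lies in the interior of J for 0 ≤ θ ≤ 2, so $g^R_{c^-(\theta)}$ is constant there. The point z = (2ω,1/2) satisfies $z\ge c^-(2)$, z+e ∈ J and $N_z=0$. Hence $g^R_{c^-(0)}=g^R_{c^-(2)}=0$.

**Step 3: reading off the equations.** Let $z_j=(\theta_j\omega,0)\in D_j$, so that $c^-(\theta_j)\le z_j\le c^+(\theta_j)$.

For j ≥ 1, naturality gives $f^A_{z_j}(\ell_j)=u(\ell_j)$ and $g^B_{z_j}(a)(m_j)=\langle w(m_j),a\rangle$. By (5) we have $g_{z_j}f_{z_j}=0$. This yields $(C_j)$.

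For j = 0, naturality and Step 2 give
$$f_{z_0}(a)=f_{c^+(0)}(a,a)=u(a),\qquad g_{z_0}(a)=\langle w(-),a\rangle|_{k^2}.$$
By (5) we have $g_{z_0}f_{z_0}=\mathrm{id}$. This yields $(C_0)$.

So (u,w) satisfies all the conditions, contradicting Lemma 6. This proves Proposition 5, and with it (c)⇒(a). ∎

### 5.6. Proof of Corollary C

If F is constructible, then $\beta^{-1}F$ has finite-dimensional cohomology stalks, so it is q-tame. Since $F\cong\beta_*\beta^{-1}F$, attainment over a countably compact field follows from Theorem A(b).

For the converse, repeat the construction with $\theta_j=3+j$ for j ≥ 1, ρ ≡ 1/3 and κ ≡ 1. The paths are now defined for all θ ≥ −2. The Lipschitz conditions still hold, as does b < ρ < 1/2. The sums defining $A_x$ and $B'_x$ are finite because $\theta_j\to\infty$. So §§5.3–5.5 apply unchanged, except that the supports are unbounded.

It remains to check constructibility. Partition V according to which of the inequalities defining M hold. This partition is locally finite and its pieces are subanalytic. Structure maps between comparable points of one piece are identities, and x−εe lies in the same piece as x for small ε.

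The space $M_{x-\varepsilon e}$ gives sections of $\beta_*M$ on the open neighbourhood x−εe+Int γ of x. It maps isomorphically onto the stalk $(LM)_y=M_y$ at every point y of this neighbourhood lying in the piece of x. So the associated Euclidean sheaf is locally constant of finite rank on each piece, and is thus ℝ-constructible. The same argument applies to N. ∎

## 6. The fields

We verify the last two sentences of Theorem A.

**Finite fields** are countably compact by Tychonoff's theorem.

**Uncountable algebraically closed fields** are countably compact. The coefficients of a countable system lie in a countable subfield $k_0$. If the system is finitely solvable, it generates a proper ideal of $k_0[x_1,x_2,\dots]$. The residue field of a maximal ideal containing it is a countable extension of $k_0$. It embeds in k over $k_0$, and the images of the $x_i$ form a solution.

In each remaining case we give a finitely solvable system with no solution.

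* If $k=\{a_1,a_2,\dots\}$ is **countably infinite**, take $(x-a_n)y_n=1$ for n ≥ 1.
* If **k = ℝ**, take $x-n=y_n^2$ for n ≥ 1.
* If **k = ℚ\_p**, choose r ∈ {2,3} with r ≠ p. By Hensel's lemma and a comparison of valuations, $1+pz^r$ is an r-th power exactly when $z\in\mathbb Z_p$. (This is J. Robinson's definition of $\mathbb Z_p$.) Take xx′ = 1 and $1+p(p^{-n}x)^r=y_n^r$ for n ≥ 1.

This completes the proof of Theorem A. ∎
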